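\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fl}{\operatorname{flat}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\CLC}{\mathrm{CLC}}

\begin{document}

\title{Joint models do not complete the cohomology of contextuality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contextuality; presheaves; \v{C}ech cohomology; line graphs; pseudo-telepathy}

\begin{abstract}
The \v{C}ech obstruction of Abramsky, Mansfield and Barbosa is a sound but incomplete test for contextuality. Car\`u conjectured that it becomes complete when applied to a suitable iterated joint model. We refute this conjecture. We construct a bipartite, quantum, strongly contextual model in which the test certifies no local section, at any level. We further determine the intersection graphs on which the conjecture holds, and show that a weaker variant is true at an optimal level. All of this rests on one observation: the obstruction of a joint model is the obstruction of the original model, with several contexts pinned instead of one.
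\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological tests for contextuality}
In the sheaf-theoretic account of contextuality~\cite{AB}, an experiment is described by the outcomes that are possible in each \emph{context}, i.e., in each maximal set of jointly performable measurements. These \emph{local sections} form a presheaf. A local section is \emph{logically contextual} when it belongs to no global section, and the presheaf is \emph{strongly contextual} when it has no global section.

Abramsky, Mansfield and Barbosa~\cite{AMB} associate a cohomology class with each local section. The class vanishes exactly when the section extends to a compatible family of integer combinations of local sections. A non-zero class thus certifies contextuality. This covers the GHZ model and, more generally, all-versus-nothing arguments~\cite{ABKLM}. Negative coefficients, however, may hide contextuality.

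\begin{exa}\label{ex:intro}
Consider three bits $m_1,m_2,m_3$, measured in pairs and subject to $m_1\le m_2$, $m_2\le m_3$ and $m_3\le m_1$. The local section $(m_1,m_2)=(0,1)$ is logically contextual. Yet it extends to a compatible family: take $\delta_{(1,1)}$ on $(m_2,m_3)$, and $\delta_{(1,1)}-\delta_{(0,1)}+\delta_{(0,0)}$ on $(m_3,m_1)$.
\end{exa}

\subsection{Joint models}
To remove such false positives, Car\`u~\cite{Caru18} replaces a model $S$ with its \emph{joint model}. Its measurements are the contexts of $S$, and its contexts are the pairs of overlapping contexts of $S$. Iterating gives a sequence $S^{(k)}$. One then tests a local section $s$ of $S$ by asking whether all local sections of $S^{(k)}$ containing $s$ have a non-zero class. This property is written $\CLC^{(k)}(S,s)$.

Car\`u proves that when the contexts form a cycle of length $n$, the test is complete at level $n-1$. In particular, it handles Example~\ref{ex:intro}. He conjectures that for every model, the test is complete at some level.

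\subsection{Main result}
We show that the conjecture fails, even for models arising in quantum mechanics.

\begin{thm}\label{thm:main}
There is a quantum, strongly contextual model $S$ on a bipartite Bell scenario such that $\CLC^{(k)}(S,s)$ fails for every $k\ge0$ and every local section $s$.
\end{thm}

Every local section of this model is logically contextual, so the test misses all that it is meant to find. If one only wants a single missed section, two qubits and Pauli measurements suffice (Example~\ref{ex:hardy}).

\subsection{Contributions}
Our first contribution is an exact description of what joint models compute. Each context of $S^{(k)}$ is built from a set of at most $k+1$ contexts of $S$, which we call its \emph{footprint}. We show that passing to $S^{(k)}$ adds no linear constraint, except that the integer combinations on the footprint must be single sections (Theorem~\ref{thm:pin}). Three mutually overlapping contexts yield a footprint at every level, which is why raising the level need not help.

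We then determine how much of the conjecture survives. It holds for all scenarios with a given intersection graph precisely when this graph is a tree, a cycle, or a triangle with at most one path attached to each corner (Theorem~\ref{thm:graphs}).

Car\`u's test requires \emph{every} relevant context of $S^{(k)}$ to witness contextuality. One might instead ask that \emph{some} context does. We settle this variant too: it is complete at level $n-1$, where $n$ is the number of contexts, and this bound is optimal (Theorem~\ref{thm:repair}). Finally, no fixed level of this variant detects all quantum strong contextuality, and neither does any fixed level of cohomological $k$-consistency (Theorem~\ref{thm:blind}).

\subsection{Related work}
False positives were already noticed in~\cite{AMB}, notably for Hardy's model~\cite{Hardy}. Car\`u~\cite{Caru17} gave a strongly contextual model all of whose classes vanish. We know of no earlier such model that is shown to be quantum, so Theorem~\ref{thm:main} appears to be new already for $k=0$. A different cohomological approach is due to Okay et al.~\cite{ORBR}; we do not consider it here.

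\'O Conghaile~\cite{OC} turned the \v{C}ech obstruction into an algorithm for constraint satisfaction, called cohomological $k$-consistency. Lichter and Pago~\cite{LP} showed that it fails on an NP-complete template, and Ciardo and \v{Z}ivn\'y~\cite{CZ} proved related lower bounds for affine relaxations of graph colouring. Our models of Section~\ref{sec:mix} are close in spirit to the disjunctive instances of~\cite{LP}. What we add is a realisation by measurements on an entangled state.

Several of our tools are classical. Extension along trees goes back to Vorob'ev~\cite{Vor}. Lemma~\ref{lem:glue} is an instance of the consistency property studied by Atserias and Kolaitis~\cite{AK}. Alternating paths, as in Lemma~\ref{lem:linked}, are the mechanism behind the false positives of~\cite{AMB,Caru18}. Iterated line graphs were analysed by van Rooij and Wilf~\cite{vRW}. We include proofs of what we need from these.

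\subsection{Plan}
After recalling the setting and the conjecture in Section~\ref{sec:prelim}, we compute the obstructions of joint models in Section~\ref{sec:pin}. We construct the counterexamples and prove Theorem~\ref{thm:main} in Section~\ref{sec:counter}. Section~\ref{sec:rest} deals with the positive cases and the stronger tests.

\section{Notation and preliminaries}\label{sec:prelim}
We recall models in Section~\ref{sec:models}, obstructions in Section~\ref{sec:obs}, and joint models in Section~\ref{sec:joint}.

For a finite set $A$, we denote by $\Z[A]$ the free abelian group with basis $(\delta_a)_{a\in A}$, and call the $\delta_a$ \emph{point masses}. Any map $f\colon A\to B$ extends linearly to $f_*\colon\Z[A]\to\Z[B]$. A \emph{claw} is a copy of $K_{1,3}$. Cycles and claws in a graph need not be induced.

\subsection{Scenarios and models}\label{sec:models}
A \emph{scenario} consists of a finite set $X$ of measurements, a finite set $O_m$ of outcomes for each $m\in X$, and a cover $\M$ of $X$ by pairwise incomparable subsets, called \emph{contexts}. Its \emph{graph} $G$ has vertex set $\M$, with an edge between any two distinct contexts that intersect.

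\begin{defi}
A \emph{model} $S$ assigns to each $C\in\M$ a non-empty set $S(C)\subseteq\prod_{m\in C}O_m$ of \emph{local sections}, such that
\[S(C)|_{C\cap D}=S(D)|_{C\cap D}\qquad\text{for all }C,D\in\M.\]
This condition is called \emph{no-signalling}. For $U\subseteq C$ we put $S(U)=S(C)|_U$, which does not depend on $C$.

A family $(s_C\in S(C))_{C\in H}$, with $H\subseteq\M$, is \emph{compatible} if its members agree on overlaps. It is a \emph{global section} if moreover $H=\M$.
\end{defi}

Logical and strong contextuality are defined as in the introduction. As in~\cite{Caru18}, we assume that $G$ is connected.

\begin{lem}\label{lem:tree}
Let $H\subseteq\M$ be non-empty and connected in $G$, and contain all vertices lying on a cycle. Then any compatible family on $H$ extends to a global section.
\end{lem}
\begin{proof}
If $H\ne\M$, pick $D\notin H$ adjacent to $H$. It has only one neighbour $C$ in $H$, for otherwise it would lie on a cycle. By no-signalling, some element of $S(D)$ agrees with the given element of $S(C)$. We add it to the family and repeat.
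\end{proof}

In particular, there is no contextuality when $G$ is a tree. To avoid degenerate joint models, \emph{we assume from now on that $G$ is not a path}. Equivalently, it contains a cycle or a claw.

In a \emph{bipartite Bell scenario}, $X$ is the disjoint union of Alice's and Bob's \emph{settings}, and the contexts are all pairs consisting of one setting of each. A model on it is \emph{quantum} if its local sections are the outcomes of non-zero probability for some local projective measurements on a finite-dimensional bipartite state.

\subsection{Obstructions}\label{sec:obs}
\begin{defi}
An \emph{integral section} of $S$ is a family $(r_C\in\Z[S(C)])_{C\in\M}$ such that $r_C|_{C\cap D}=r_D|_{C\cap D}$ for all adjacent $C$ and $D$, restriction being extended linearly. A local section $s\in S(C)$ is \emph{obstructed} if no integral section satisfies $r_C=\delta_s$.
\end{defi}

By connectedness, all members of an integral section have the same sum of coefficients, so they also agree on empty overlaps. It is proved in~\cite{AMB} that the \v{C}ech class of $s$, with coefficients in $\Z[S(-)]$, is non-zero iff $s$ is obstructed in this sense. We use no other fact about cohomology.

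\subsection{Joint models and the conjecture}\label{sec:joint}
\begin{defi}[\cite{Caru18}]
The \emph{joint scenario} has $\M$ as its set of measurements, the outcomes of $C$ being all elements of $\prod_{m\in C}O_m$. Its contexts are the edges $\{C,D\}$ of $G$. The \emph{joint model} $S^{(1)}$ is given by
\[S^{(1)}(\{C,D\})=\{(s,s')\in S(C)\times S(D)\mid s|_{C\cap D}=s'|_{C\cap D}\}.\]
\end{defi}

By no-signalling, both projections from this set are surjective. So $S^{(1)}$ is a model, and $S^{(1)}(\{C\})=S(C)$. Its graph is the line graph $L(G)$, which is connected and contains a cycle. We may thus put $S^{(0)}=S$ and $S^{(k+1)}=(S^{(k)})^{(1)}$. The set $\M^{(k)}$ of contexts of \emph{level} $k$ is the vertex set of $L^k(G)$.

For $k\ge1$, a context of level $k$ is a pair $K=\{K_1,K_2\}$ of contexts of level $k-1$, and a local section over it is a pair $t=(t_1,t_2)$ with $t_i\in S^{(k-1)}(K_i)$.

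\begin{defi}
The \emph{footprint} of a context and the \emph{flattening} of a local section are defined inductively by
\begin{align*}
\fp(C)&=\{C\}, & \fl(s)&=\{(C,s)\} &&\text{for }C\in\M,\ s\in S(C),\\
\fp(K)&=\fp(K_1)\cup\fp(K_2), & \fl(t)&=\fl(t_1)\cup\fl(t_2) &&\text{at higher levels.}
\end{align*}
\end{defi}

If $t$ lies over $K$, the contexts occurring in $\fl(t)$ are exactly those of $\fp(K)$. A context may occur with several different sections.

\begin{defi}\label{def:clc}
Let $s\in S(C)$ and $K\in\M^{(k)}$. We say that $K$ \emph{detects} $s$ if $C\in\fp(K)$ and every $t\in S^{(k)}(K)$ with $(C,s)\in\fl(t)$ is obstructed in $S^{(k)}$.

Car\`u's property $\CLC^{(k)}(S,s)$ holds if every $K\in\M^{(k)}$ with $C\in\fp(K)$ detects $s$. In other words, all local sections of $S^{(k)}$ containing $s$ are obstructed.
\end{defi}

\begin{conj}[Car\`u~\cite{Caru18}]\label{conj}
For every model $S$ there is a $k$ such that a local section $s$ is logically contextual iff $\CLC^{(k)}(S,s)$.
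\end{conj}

\section{Obstructions of joint models}\label{sec:pin}
In this section, we express detection in terms of $S$ alone. We first compare the integral sections of a model with those of its joint models (Section~\ref{sec:lift}). We then study which sets of contexts are footprints (Section~\ref{sec:fp}).

\subsection{Lifting integral sections}\label{sec:lift}
Here is the statement we are aiming at.

\begin{thm}\label{thm:pin}
A local section $t$ of $S^{(k)}$ is unobstructed iff $S$ has an integral section $r$ such that $r_C=\delta_s$ for all $(C,s)\in\fl(t)$.
\end{thm}

The proof relies on the following gluing property.

\begin{lem}\label{lem:glue}
Let $f\colon A\to J$ and $g\colon B\to J$ be surjections of finite sets. If $\alpha\in\Z[A]$ and $\beta\in\Z[B]$ satisfy $f_*\alpha=g_*\beta$, then some $\rho\in\Z[A\times_JB]$ has projections $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
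Let $\nu=f_*\alpha$, and choose right inverses $a$ of $f$ and $b$ of $g$. Put
\[\rho=\sum_{x\in A}\alpha(x)\,\delta_{(x,bf(x))}+\sum_{y\in B}\beta(y)\,\delta_{(ag(y),y)}-\sum_{j\in J}\nu(j)\,\delta_{(a(j),b(j))}.\]
Its first projection is $\alpha+a_*\nu-a_*\nu=\alpha$. The second is symmetric.
\end{proof}

\begin{lem}\label{lem:step}
Let $S$ be any model.
\begin{enumerate}
\item Any integral section $R$ of $S^{(1)}$ induces an integral section $r$ of $S$, where $r_C$ is the projection of $R_{\{C,D\}}$ for any neighbour $D$ of $C$.
\item Any integral section $r$ of $S$ is induced by some $R$ such that $R_{\{C,D\}}=\delta_{(s,s')}$ whenever $C,D$ are adjacent, $r_C=\delta_s$ and $r_D=\delta_{s'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Distinct edges of $G$ share at most one vertex. Hence a family $R$ indexed by the edges is an integral section iff, for each $C$, its projection to $\Z[S(C)]$ is the same for all edges at $C$.

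This shows that $r$ is well defined in (1). For adjacent $C$ and $D$, the two composites from $S^{(1)}(\{C,D\})$ to $S(C\cap D)$ are equal, so $r_C$ and $r_D$ agree on $C\cap D$.

For (2), by the first paragraph we may treat each edge $\{C,D\}$ separately. If $r_C=\delta_s$ and $r_D=\delta_{s'}$, then $s$ and $s'$ agree on $C\cap D$, and we take $\delta_{(s,s')}$. Otherwise we apply Lemma~\ref{lem:glue} to the surjections $S(C)\to S(C\cap D)\leftarrow S(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
Say that an integral section $R$ of $S^{(j)}$ \emph{realises} a set $P$ of pairs $(K,t)$ of level $j$ if $R_K=\delta_t$ for all $(K,t)\in P$. For $j\ge1$, let $P'$ consist of the components $(K_1,t_1)$ and $(K_2,t_2)$ of the members of $P$. We apply Lemma~\ref{lem:step} to $S^{(j-1)}$. By (1), if $P$ is realisable then so is $P'$. By (2), the converse holds. Starting from $P=\{(K,t)\}$ at level $k$ and descending $k$ times, we reach $\fl(t)$.
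\end{proof}

\begin{defi}
Let $C\in H\subseteq\M$. A section $s\in S(C)$ is \emph{$H$-extendable} if $S$ has an integral section $r$ such that $r_C=\delta_s$ and $r_D$ is a point mass for each $D\in H$.
\end{defi}

Thus $s$ is $\{C\}$-extendable iff it is unobstructed, and $\M$-extendable iff it is not logically contextual. Enlarging $H$ makes the condition stronger.

\begin{cor}\label{cor:detect}
Let $s\in S(C)$ and $C\in\fp(K)$. Then $K$ detects $s$ iff $s$ is not $\fp(K)$-extendable.
\end{cor}
\begin{proof}
If some $t$ over $K$ containing $s$ is unobstructed, then $s$ is $\fp(K)$-extendable by Theorem~\ref{thm:pin}.

Conversely, let $r$ witness extendability, with $r_D=\delta_{s_D}$ for $D\in\fp(K)$. For each context $J$ of any level with $\fp(J)\subseteq\fp(K)$, we define a local section $t_J$ by $t_D=s_D$ and $t_{\{J_1,J_2\}}=(t_{J_1},t_{J_2})$. At level $1$, the two components agree on their overlap because $r$ is an integral section. At higher levels, $J_1\cap J_2$ is a singleton $\{I\}$, and both components take the value $t_I$ there.

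Now $\fl(t_K)=\{(D,s_D)\mid D\in\fp(K)\}$. So $t_K$ contains $s$, and it is unobstructed by Theorem~\ref{thm:pin}.
\end{proof}

In particular, any detected section is logically contextual. Since each $L^j(G)$ has no isolated vertex, every context belongs to some footprint of each level. Hence $\CLC^{(k)}(S,s)$ implies that $s$ is logically contextual, and only the converse is at stake in Conjecture~\ref{conj}.

\subsection{Footprints}\label{sec:fp}
Let us record that if $H$ is a subgraph of $G$, then $L^k(H)$ is a subgraph of $L^k(G)$, and its vertices have their footprints inside $H$.

\begin{lem}\label{lem:fp}
The following hold for all $k\geq 0$.
\begin{enumerate}
\item Each footprint of level $k$ is connected and has at most $k+1$ elements.
\item Each connected set of $k+1$ contexts is a footprint of level $k$.
\item If $C$ is a vertex of a cycle or claw $H$ in $G$, then some footprint of level $k$ contains $C$ and lies inside $H$.
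\item If $k\ge|\M|$, each footprint of level $k$ contains all vertices of some cycle or claw.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We show by induction on $k\geq1$ that if $K=\{K_1,K_2\}$ has level $k$, then $\fp(K)\setminus\fp(K_1)$ has at most one element. This is clear for $k=1$. For $k\ge2$, let $I\in K_1\cap K_2$. The difference is contained in $\fp(K_2)\setminus\fp(I)$, to which the induction hypothesis applies. The bound on the size follows. Connectedness is clear for $k\leq 1$, and follows inductively for $k\ge2$, since $\fp(K_1)$ and $\fp(K_2)$ both contain $\fp(I)$.

(2) We argue by induction on $k$, for all scenarios at once, the case $k=0$ being trivial. Choose a spanning tree of the given set. Its $k$ edges form a connected set of contexts of the joint scenario. By induction, this set is the footprint, relative to the joint scenario, of some $K\in\M^{(k)}$. Then $\fp(K)$ is the union of these edges, as desired.

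(3) For $j\ge1$, $L^j(H)$ is a cycle. So no $L^j(H)$ has an isolated vertex, and we may choose $C\in K^1\in K^2\in\dots\in K^k$ with each $K^j$ a vertex of $L^j(H)$. The footprint of $K^k$ is as required.

(4) For $K$ of level at least $1$, define a subgraph $\Gamma(K)$ of $G$ as follows. At level $1$ it is the edge $K$, and above it is $\Gamma(K_1)\cup\Gamma(K_2)$. By induction, $\Gamma(K)$ is connected, has vertex set $\fp(K)$, and $K$ is a vertex of $L^k(\Gamma(K))$. If $\Gamma(K)$ contained no cycle or claw, it would be a path with at most $|\M|$ vertices. Each application of $L$ shortens a path by one vertex, so $L^k(\Gamma(K))$ would be empty.
\end{proof}

\begin{cor}\label{cor:stuck}
Let $C$ be a vertex of a cycle or claw with vertex set $H$. If $s\in S(C)$ is $H$-extendable, then $\CLC^{(k)}(S,s)$ fails for all $k$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:fp}(3) and Corollary~\ref{cor:detect}.
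\end{proof}

\section{Quantum counterexamples}\label{sec:counter}
The previous section reduces our task to finding contextual sections that are extendable on a triangle. In Section~\ref{sec:linked}, we single out a class of models in which this is automatic. In Section~\ref{sec:mix}, we construct a strongly contextual, quantum model in this class.

\subsection{Linked models}\label{sec:linked}
\begin{defi}
A model is \emph{linked} if each context has exactly two elements and, for each context $\{x,y\}$, the bipartite graph with parts $S(\{x\})$ and $S(\{y\})$ and edge set $S(\{x,y\})$ is connected.
\end{defi}

\begin{lem}\label{lem:linked}
Let $S$ be linked. Any member of a compatible family on $H\subseteq\M$ is $H$-extendable.
\end{lem}
\begin{proof}
The family assigns a value $g(m)\in S(\{m\})$ to each $m\in\bigcup H$. Choose such a value arbitrarily for every other measurement. Distinct contexts share at most one measurement. So it suffices to find, for each context $D=\{x,y\}$, an element $r_D$ with projections $\delta_{g(x)}$ and $\delta_{g(y)}$, which is a point mass if $D\in H$.

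For $D\in H$ we take $\delta_{(g(x),g(y))}$. Otherwise, choose a path $g(x)=a_0,b_0,a_1,\dots,a_l,b_l=g(y)$ in the bipartite graph of $D$, and put
\[r_D=\sum_{i=0}^l\delta_{(a_i,b_i)}-\sum_{i=1}^l\delta_{(a_i,b_{i-1})}.\]
Both projections telescope to the required values.
\end{proof}

\begin{prop}\label{prop:bell}
Let $S$ be a linked model on a bipartite Bell scenario in which Bob has at least three settings. Then $\CLC^{(k)}(S,s)$ fails for all $k$ and $s$.
\end{prop}
\begin{proof}
Let $s\in S(\{x,y\})$, and let $y',y''$ be two further settings of Bob. The contexts $\{x,y\}$, $\{x,y'\}$ and $\{x,y''\}$ form a triangle $H$, and any two of them meet in $\{x\}$. By no-signalling, $s$ belongs to a compatible family on $H$. We conclude by Lemma~\ref{lem:linked} and Corollary~\ref{cor:stuck}.
\end{proof}

This already refutes Conjecture~\ref{conj}.

\begin{exa}\label{ex:hardy}
Consider the state $(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$. Alice measures $\sigma_z$ or $\sigma_x$, and Bob measures $\sigma_z$, $\sigma_x$ or $\sigma_y$. Write $0,1$ for the outcomes of $\sigma_z$ and $+,-$ for those of $\sigma_x$. The only impossible outcomes are
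\[(1,1)\text{ for }(\sigma_z,\sigma_z),\qquad(-,0)\text{ for }(\sigma_x,\sigma_z),\qquad(0,-)\text{ for }(\sigma_z,\sigma_x).\]
Indeed, Bob's conditional states after Alice's outcomes $0,1,+,-$ are proportional to $|0\rangle+|1\rangle$, $|0\rangle$, $2|0\rangle+|1\rangle$ and $|1\rangle$, and no non-zero real vector is orthogonal to an eigenvector of $\sigma_y$.

Each context excludes at most one of its four outcomes, so the model is linked. The section $s=(-,-)$ of $(\sigma_x,\sigma_x)$ forces both $\sigma_z$ outcomes to be $1$, so it is logically contextual; this is Hardy's argument~\cite{Hardy}. By Proposition~\ref{prop:bell}, $\CLC^{(k)}(S,s)$ fails for all $k$.
\end{exa}

\begin{rem}
Car\`u also considers models whose contextuality is witnessed on a cycle of contexts. Example~\ref{ex:hardy} is of this kind. With the quantification of Definition~\ref{def:clc}, such a cycle is therefore not sufficient for completeness. It does suffice if one only inspects a context whose footprint is that cycle (see Theorem~\ref{thm:repair}).
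\end{rem}

\subsection{Mixing magic squares}\label{sec:mix}
Let $B$ be the magic square model~\cite{Aravind,BBT}. We only need the following facts about it. It is a quantum model on a bipartite Bell scenario, it is strongly contextual, and each party has three settings, each with four possible outcomes.

This model is not linked, because some functions of the parties' outcomes are perfectly correlated. We remedy this by giving the parties several copies of $B$, and letting each choose at random which copy to use.

\begin{defi}
For $r\ge2$, call the elements of $\{1,\dots,2r-1\}$ \emph{copies}. The model $B_r$ is defined as follows.
\begin{itemize}
\item A setting of Alice is a pair $(P,x)$, where $P$ is a set of $r$ copies and $x$ assigns one of her settings in $B$ to each $i\in P$. Its outcomes are the pairs $(i,a)$ with $i\in P$ and $a$ an outcome of $x(i)$.
\item Bob's settings $(Q,y)$ and outcomes $(j,b)$ are defined likewise.
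\item The pair $((i,a),(j,b))$ is a local section over $\{(P,x),(Q,y)\}$ iff either $i\ne j$, or $i=j$ and $(a,b)\in B(\{x(i),y(i)\})$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:quantum}
$B_r$ is a quantum model.
\end{lem}
\begin{proof}
The parties share $2r-1$ independent copies of the state realising $B$. Each also holds an ancilla in the state $r^{-1/2}\sum_{l=1}^r|l\rangle$. Let $P=\{i_1<\dots<i_r\}$. For the setting $(P,x)$, the projector of the outcome $(i_l,a)$ is $|l\rangle\langle l|$ on the ancilla, tensored with the projector of $a$ for $x(i_l)$ on copy $i_l$. These projectors are orthogonal and sum to the identity. Bob's are defined similarly.

Let $p$ denote the probabilities realising $B$. The probability of $((i,a),(j,b))$ is
\[r^{-2}\,p(a,b\mid x(i),y(i))\ \text{ if }i=j,\qquad r^{-2}\,p(a\mid x(i))\,p(b\mid y(j))\ \text{ if }i\neq j.\]
It is non-zero exactly on the local sections of $B_r$. In particular, $B_r$ is no-signalling, and every outcome of every setting is possible.
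\end{proof}

\begin{lem}\label{lem:sc}
$B_r$ is strongly contextual.
\end{lem}
\begin{proof}
Assume given a global section, viewed as an assignment $g$ of outcomes to settings. Say that Alice \emph{covers} the copy $i$ if, for each of her settings $u$ in $B$, she has a setting $(P,x)$ with $i\in P$, $x(i)=u$ and $g(P,x)$ of the form $(i,a)$.

Suppose that some set $P$ of $r$ copies consists of uncovered copies. For each $i\in P$, let $x(i)$ be a setting $u$ witnessing that $i$ is not covered. Then no value is available for $g(P,x)$, a contradiction. So Alice covers at least $r$ copies, and symmetrically so does Bob. As there are only $2r-1$ copies, both cover some copy $i$.

For each setting $u$ of Alice in $B$, choose a setting of $B_r$ as in the definition of covering, and let $(i,a_u)$ be its value. Define $b_v$ likewise for each setting $v$ of Bob. The settings chosen for $u$ and $v$ form a context, so $(a_u,b_v)\in B(\{u,v\})$. We have obtained a global section of $B$, which is impossible.
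\end{proof}

\begin{lem}\label{lem:Brlinked}
$B_r$ is linked.
\end{lem}
\begin{proof}
Fix a context $\{(P,x),(Q,y)\}$, and group each party's outcomes into blocks according to their copy. Blocks of different parties and different copies are completely joined. Since $r\ge2$, each block is completely joined to some block of the other party, hence lies in a single connected component. Moreover, any block of Alice has at least one edge to any block of Bob. When their copies coincide, this is because the local section sets of $B$ are non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=B_2$, in which each party has $27$ settings with $8$ outcomes each. It is quantum, strongly contextual and linked by Lemmas~\ref{lem:quantum}--\ref{lem:Brlinked}. We conclude by Proposition~\ref{prop:bell}.
\end{proof}

\section{What remains of the conjecture}\label{sec:rest}
Having refuted the conjecture, we look for ways of rescuing it. We restrict the graph in Section~\ref{sec:graphs} and weaken the quantification over contexts in Section~\ref{sec:repair}. In Section~\ref{sec:blind}, we show that neither this weakening nor cohomological consistency works at a fixed level for quantum models.

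\subsection{Restricting the graph}\label{sec:graphs}
\begin{thm}\label{thm:graphs}
For a connected graph $G$ which is not a path, the following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj} holds for all models on all scenarios with graph $G$.
\item Each cycle and each claw of $G$ contains all vertices that lie on a cycle.
\item $G$ is a tree, a cycle, or a triangle with at most one path attached to each corner.
\end{enumerate}
In this case, any level $k\ge|\M|$ works.
\end{thm}
\begin{proof}
$(2)\Rightarrow(1)$. Let $k\ge|\M|$, and suppose that $\CLC^{(k)}(S,s)$ fails. By Corollary~\ref{cor:detect}, $s$ is $H$-extendable for some footprint $H$ of level $k$. The point masses on $H$ form a compatible family containing $s$. By Lemma~\ref{lem:fp} and (2), $H$ is connected and contains all vertices lying on a cycle. So $s$ belongs to a global section by Lemma~\ref{lem:tree}.

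$(1)\Rightarrow(2)$. Suppose that a vertex $D$ lies on a cycle $Z$ but not on some cycle or claw $H$. We take one measurement with outcomes $\{0,1,2\}$ for each edge of $G$, and one measurement with the single outcome $0$ for each vertex. The context associated with a vertex consists of its own measurement and those of its edges. This scenario has graph $G$. We define a model by the following constraints:
\begin{itemize}
\item edges outside $Z$ take the value $0$;
\item at each vertex of $Z$ other than $D$, the two edges of $Z$ take equal values;
\item at $D$, they take different values.
\end{itemize}
Each edge of $Z$ can take all three values at both of its ends, so this is a model. It is clearly strongly contextual.

We obtain an integral section by taking the point mass at the zero section on every context but $D$, and $\delta_{(0,1)}-\delta_{(2,1)}+\delta_{(2,0)}$ on $D$, where we only display the two edges of $Z$. Thus the zero section at any vertex of $H$ is extendable on $H$. By Corollary~\ref{cor:stuck}, it contradicts (1).

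$(2)\Leftrightarrow(3)$. The graphs in (3) satisfy (2) by inspection. Conversely, assume (2) and that $G$ is not a tree. All cycles have the same vertices and a shortest cycle has no chord, so there is a unique cycle $Z$.

If $G\ne Z$, some vertex of $Z$ has a neighbour outside $Z$. This yields a claw with just three vertices on $Z$, so $Z$ is a triangle. A claw centred outside $Z$ would have at most one vertex on $Z$, so all vertices outside $Z$ have degree at most $2$. Finally, a corner with two neighbours outside $Z$ would yield a claw with just two vertices on $Z$.
\end{proof}

\subsection{A complete variant}\label{sec:repair}
\begin{thm}\label{thm:repair}
Let $S$ be a model with $n$ contexts, and let $s\in S(C)$.
\begin{enumerate}
\item If $H\ni C$ is a connected set of $h$ contexts and no compatible family on $H$ contains $s$, then some context of level $h-1$ detects $s$.
\item The section $s$ is logically contextual iff some context of level $n-1$ detects it.
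\item For each $n\ge3$, there is a model with $n$ contexts and a logically contextual section which no context of level below $n-1$ detects.
\end{enumerate}
\end{thm}
\begin{proof}
In (1), $s$ is not $H$-extendable, and $H$ is a footprint of level $h-1$ by Lemma~\ref{lem:fp}(2). So Corollary~\ref{cor:detect} applies. Taking $H=\M$ gives (2), since detected sections are logically contextual.

For (3), we generalise Example~\ref{ex:intro}. Take bits $m_1,\dots,m_n$ and contexts $\{m_i,m_{i+1}\}$ constrained by $m_i\le m_{i+1}$, with indices modulo $n$. This model is linked. Its global sections are constant, so the section $s\colon(m_1,m_2)=(0,1)$ is logically contextual.

By Lemma~\ref{lem:fp}(1), a footprint $H$ of level below $n-1$ which contains $\{m_1,m_2\}$ omits some context $\{m_j,m_{j+1}\}$ with $2\le j\le n$. Assigning $1$ to $m_2,\dots,m_j$ and $0$ to all other bits gives a compatible family on $H$ containing $s$. So $s$ is $H$-extendable by Lemma~\ref{lem:linked}.
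\end{proof}

This completeness owes nothing to cohomology. Over a context with footprint $\M$, Theorem~\ref{thm:pin} says that a local section is unobstructed iff its flattening is already a global section of $S$.

\subsection{Tests of fixed level}\label{sec:blind}
Let us recall cohomological $k$-consistency~\cite{OC}, for $k\ge2$ and for a model $S$ whose contexts have two elements. For $U\subseteq X$ with $|U|\le k$, let $P(U)$ consist of the assignments $g$ on $U$ such that $g(m)\in S(\{m\})$ for all $m\in U$, and $g|_C\in S(C)$ for all contexts $C\subseteq U$. The algorithm repeatedly removes from this presheaf any $g\in P(U_0)$ violating one of the following conditions, together with its extensions.
\begin{enumerate}
\item[(F)] The assignment $g$ extends to an element of $P(U)$, for each $U\supseteq U_0$ with $|U|\le k$.
\item[(Z)] There is a family $(\mu_U\in\Z[P(U)])_{|U|\le k}$ with $\mu_{U_0}=\delta_g$ and $\mu_U|_V=\mu_V$ for all $V\subseteq U$.
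\end{enumerate}
It reports strong contextuality if the presheaf becomes empty.

\begin{thm}\label{thm:blind}
For each $k\ge2$ and all sufficiently large $r$, the quantum, strongly contextual model $B_r$ has the following properties.
\begin{enumerate}
\item No context of level at most $k$ detects any local section.
\item Cohomological $k$-consistency removes nothing.
\end{enumerate}
\end{thm}
\begin{proof}
We use two facts throughout. Outcomes in different copies never conflict, and each setting has outcomes in $r$ copies. Hence any element of $P(U)$ that uses fewer than $r$ copies may be extended to one more setting, by choosing an unused copy. The same holds for $U$ of any size, with $P(U)$ defined by the same conditions.

(1) Let $r\ge2k+2$. A footprint $H$ of level at most $k$ involves at most $2k+2$ settings. So any local section over a context of $H$ belongs to a compatible family on $H$. We conclude by Lemma~\ref{lem:linked} and Corollary~\ref{cor:detect}.

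(2) Put $N_0=0$ and $N_j=j(N_{j-1}+1)$, and let $r\ge N_k$. Since $N_k\ge k$, condition (F) holds. For (Z), fix $g\in P(U_0)$. We construct $\mu_U$ by induction on $j=|U|$, in such a way that the assignments in its support use at most $N_j$ copies altogether.

If $U\subseteq U_0$, we put $\mu_U=\delta_{g|_U}$. This includes the case $j=0$.

Otherwise, each $\mu_V$ with $V\subsetneq U$ is a restriction of one of the $j$ elements $\mu_{U\setminus\{m\}}$. So together they use at most $jN_{j-1}$ copies. As $r\ge N_j$, we may choose an assignment $c$ on $U$ whose $j$ values lie in distinct copies, none of which is used by these $\mu_V$. Put
\[\mu_U=\sum_{V\subsetneq U}(-1)^{|U\setminus V|+1}\;\mu_V\otimes\delta_{c|_{U\setminus V}},\]
where $\otimes$ is the bilinear extension of union of assignments. By the choice of $c$, each term lies in $\Z[P(U)]$, and at most $N_j$ copies are used.

It remains to restrict $\mu_U$ to $U\setminus\{m\}$, for $m\in U$. For each $V\subsetneq U\setminus\{m\}$, the terms indexed by $V$ and $V\cup\{m\}$ both restrict to $\mu_V\otimes\delta_{c|_{U\setminus(V\cup\{m\})}}$, and they have opposite signs. The only other term is indexed by $U\setminus\{m\}$, and it restricts to $\mu_{U\setminus\{m\}}$, as desired.
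\end{proof}

\section{Conclusion and future work}
We have computed the obstructions of all iterated joint models in terms of the original model. This refutes Car\`u's conjecture for quantum models, both logically and strongly contextual, and identifies the graphs on which it holds.

We have not tried to minimise the model of Theorem~\ref{thm:main}, which uses six Bell pairs. It would be interesting to know the least local dimension of a strongly contextual, linked, quantum model. Our proof of Theorem~\ref{thm:blind} also lets the number of outcomes grow with $k$. We do not know whether its conclusion holds for bipartite quantum models with a bounded number of outcomes.

\end{document}
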